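\documentclass{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conjecture*}{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Dickenschied's conjecture and the sharp rank bound]
{On Dickenschied's conjecture for adjoint groups of nil rings: The sharp rank bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 1997, Dickenschied compared the Pr\"ufer rank of the adjoint group of a nil ring with the rank $r$ of its additive group. He conjectured that the former is at most $2r$, and at most $r$ in the absence of $2$-torsion.

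We prove the first inequality, disprove the second, and determine the best possible bound. For finite nilpotent rings of order a power of $p$, commutative or not, it is $r+\lfloor r/(p-1)\rfloor$, for every prime $p$ and every $r$. When $p$ is odd, we also find the best bound for algebras over an unramified extension of $\Z_p$.

The proof counts $p$th powers in commutative rings. It then reaches all rings of odd order by replacing the multiplication of a suitable subring with a commutative one. The prime $2$ is treated separately at the end.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The ranks of a radical ring in the literature}
A radical ring $N$ carries two groups, the additive group $N$ and the adjoint group $1+N$, and it is an old question how closely they must resemble each other. An early instance is Hensel's description of the principal units of a finite extension $F$ of $\Q_p$. The maximal ideal has $[F:\Q_p]$ topological generators, and the group of principal units has the same number, or one more if $F$ contains a primitive $p$th root of unity.

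For general radical rings, Amberg and Dickenschied~\cite{AD95} proved that several finiteness conditions, among them finite Pr\"ufer rank, pass from $1+N$ to $N$. Dickenschied~\cite{Dic97} obtained the converse for nil rings and for periodic radical rings. Writing $\rk$ for the Pr\"ufer rank, he showed that $\rk(1+N)\le 3\rk N$, and that $\rk(1+N)\le 2\rk N$ if $N$ has no elements of additive order $2$. He also proposed that both constants can be lowered by one. We state this in the finite form recorded in~\cite{GD14}, to which the general form reduces.

\begin{conjecture*}[Dickenschied]
Let $N$ be a finite nilpotent ring of order a power of a prime $p$. Then $\rk(1+N)\le 2\rk N$ if $p=2$, and $\rk(1+N)\le\rk N$ if $p$ is odd.
\end{conjecture*}

Guerboussa and Daoud~\cite{GD14} confirmed the conjecture for the class of rings that they call $p$-nil, and extended Dickenschied's estimates, with the same constants, to finite rings that are not nilpotent. As far as we know, $3$ and $2$ have remained the best constants available in general.

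Much more is known when the rank is small compared with $p$. Featherstonhaugh, Caranti and Childs~\cite{FCC12} proved that $N\cong 1+N$ if $N$ is commutative and $\rk N<p-1$. Bachiller~\cite{Bac16} found a version for braces, and Del Corso~\cite{DC23} showed that the rank may be computed over an unramified extension of $\Z_p$. In their work on Fuchs' problem, Del Corso and Stefanello~\cite{DCS24} proved that, for commutative rings, it suffices that either of the two groups be small.

\subsection{The present contribution}
We settle the conjecture and find the optimal bound. For every finite nilpotent ring $N$ of order a power of $p$ and additive rank $r$, we prove that
\begin{equation}\label{eq:intro}
\rk(1+N)\le r+\left\lfloor\frac{r}{p-1}\right\rfloor,
\end{equation}
and that equality occurs for all $p$ and $r$ (see Theorems~\ref{thm:main} and~\ref{thm:all}). Thus the conjecture is true for $p=2$ and false for every odd prime. For nil rings, the correct constants are $2$ and $3/2$ (see Theorem~\ref{thm:nil}).

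The rings attaining the bound come from Hensel's classical example, and the case $p=2$ has a short proof. The main work lies in proving~\eqref{eq:intro} for odd $p$.

We start from the idea behind the theorem of Del Corso and Stefanello. The two ranks can only differ because of $p$th powers in the ring, and a non-zero $p$th power is expensive: it forces $p-1$ strict steps in a chain of powers. When the rank is small, there is no room even for one such element. We make this principle quantitative, so that it applies in every rank. If $N$ is commutative and generated by elements $x$ with $(1+x)^p=1$, then
\[
\rk(1+N)\le\rk N+m,\qquad\text{where }m=\dim_{\F_p}pN/pN^2
\]
(see Proposition~\ref{prop:count}). The space $pN/pN^2$ is spanned by $p$th powers, and we show that the cost is paid separately for each of its dimensions, that is, $(p-1)m\le\rk N$ (see Proposition~\ref{prop:cost}).

This count does not extend to noncommutative rings, where the $p$th power map is not a homomorphism and the rank need not be attained by an abelian subgroup. However, by an argument of Thompson and Laffey, for odd $p$ it is attained by a subgroup $H$ of class at most $2$. We observe that the operators
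\[
a\longmapsto hah\qquad(h\in H)
\]
commute on the ring spanned by $H$. They yield a commutative ring whose additive group embeds in $N$, and whose adjoint group has rank at least that of $1+N$ (see Proposition~\ref{prop:sym}).

As in~\cite{DC23,DCS24}, we work over an unramified extension of $\Z_p$. This costs nothing and, for odd $p$, gives a finer bound, which is again optimal.

Section~\ref{sec:prel} fixes the notation and contains two reduction steps. Section~\ref{sec:comm} deals with commutative rings, and Section~\ref{sec:odd} with arbitrary rings of odd order and with the extremal examples. In Section~\ref{sec:two} we treat the prime $2$, and draw the conclusions for nil rings and for groups of units.

\section{Notation and preliminary results}\label{sec:prel}

Rings are associative, but they are not assumed to be commutative or to have an identity. The adjoint group $1+N$ of a nil ring $N$ is formed in a ring obtained by adjoining an identity to $N$.

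For a group $G$, we write $d(G)$ for the minimum number of generators, $G'$ for the derived subgroup, and $\Phi(G)$ for the Frattini subgroup. The \emph{Pr\"ufer rank} $\rk G$ is the supremum of $d(H)$ over the finitely generated subgroups $H$ of $G$. For a ring $N$, the symbol $\rk N$ refers to the additive group.

Given a prime $p$ and an integer $\lambda\ge1$, we denote by $W=\Z_p(\lambda)$ the ring of integers of the unramified extension of $\Q_p$ of degree $\lambda$. It is a discrete valuation ring with maximal ideal $pW$, whose residue field $k$ has $q=p^\lambda$ elements. For a finite $W$-module $M$, we set
\[
\rk_WM=\dim_kM/pM .
\]
This is also the dimension of $\{a\in M\mid pa=0\}$, so it does not increase on passing to a submodule. Moreover, $\rk M=\lambda\rk_WM$.

A \emph{$W$-algebra} is a $W$-module with an associative $W$-bilinear multiplication. For $\lambda=1$, the finite $W$-algebras are just the rings of order a power of $p$.

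\subsection{An exact sequence}
Every ideal $I$ of a nil ring $N$ gives an exact sequence
\[
1\to1+I\to1+N\to1+N/I\to1,
\]
and hence an inequality
\begin{equation}\label{eq:ext}
\rk(1+N)\le\rk(1+I)+\rk(1+N/I).
\end{equation}
Note that $1+a$ and $1+b$ lie in the same coset of $1+I$ exactly when $a\equiv b\pmod I$.

\subsection{A reduction to finite rings}
It is known that the problem reduces to finite rings (see~\cite{Dic97,GD14}). We give the argument, since we need to keep track of the ranks.

\begin{prop}\label{prop:finite}
Let $N$ be a nil ring of finite additive rank $r$, and let $H$ be a finitely generated subgroup of $1+N$. Then there exist an integer $r_0\ge0$, a prime $\ell$, and a finite nilpotent subring $P$ of $N$ of order a power of $\ell$, possibly zero, such that
\[
r_0+\rk P\le r\qquad\text{and}\qquad d(H)\le r_0+\rk(1+P).
\]
\end{prop}

\begin{proof}
Let $1+y_1,\dots,1+y_t$ generate $H$, and let $S$ be the subring generated by the $y_i$. Since $S$ is nil, $1+S$ is a group containing $H$. Let $T$ be the torsion ideal of $S$.

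The $\Q$-algebra $B=S\otimes\Q$ is nil and finite-dimensional, hence nilpotent, so $S^n\subseteq T$ for some $n$. There are finitely many words of length $n$ in the $y_i$, and a positive integer annihilating them annihilates $S^n$. Having finite exponent and finite rank, $S^n$ is finite. As $S/S^n$ is a finitely generated abelian group, so is $S$. Write $S\cong T\oplus\Z^{r_0}$ as a group.

The finite nil ring $T$ is nilpotent, and it is the direct product of its primary components. Therefore $\rk(1+T)=\rk(1+P)$ for one of these components $P$ (we take $P=0$ if $T=0$), and $r_0+\rk P\le d(S)\le r$.

Finally, regard $S/T$ as a subring of $B$ and put $S_j=(S/T)\cap B^j$. The groups $(1+S_j)/(1+S_{j+1})\cong S_j/S_{j+1}$ are free abelian, and their ranks add up to $r_0$. Thus $\rk(1+S/T)\le r_0$, and~\eqref{eq:ext} gives the assertion.
\end{proof}

\begin{remark}\label{rem:periodic}
A radical ring whose additive group is periodic and of finite rank is nil. Indeed, every element generates a subring of finite exponent and finite rank, which is finite. So some power of the element is idempotent, and a radical ring has no non-zero idempotents.
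\end{remark}

\subsection{A reduction to class two}
The next lemma is due to Laffey~\cite{Laf73}, and rests on an argument of Thompson~\cite{Tho69}; see also~\cite{GSK11}. We recall the proof.

\begin{lemma}\label{lemma:class2}
Let $p$ be an odd prime, and let $G$ be a finite $p$-group. Then $G$ has a subgroup $H$ of class at most $2$ such that $d(H)=\rk G$.
\end{lemma}

\begin{proof}
Take $H$ minimal subject to $d(H)=\rk G$, so that every proper subgroup of $H$ needs fewer generators than $H$. We show that this property forces $\Phi=\Phi(H)$ to be central in $H$.

Suppose that $[\Phi,H]\ne1$. The property is inherited by the quotients of $H$ by normal subgroups contained in $\Phi$. Hence we may assume that $[\Phi,H]$ has order $p$, and is therefore central. Let $C=C_H(\Phi)$, a proper subgroup of $H$. Commutation is a bimultiplicative pairing $\Phi\times H\to[\Phi,H]$, so
\[
|H:C|=|\Phi:\Phi\cap Z(H)|.
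\]
For $c\in C$ and $g\in H$ we have, since $p$ is odd,
\[
1=[c,g^p]=[c,g]^p[c,g,g]^{\binom p2}=[c,g]^p.
\]
As $c$ commutes with $[c,g]\in\Phi$, it follows that $[c^p,g]=1$. Also $[H,C,C]\le[\Phi,C]=1$, so $[C,C,H]=1$ by the three subgroups lemma. Thus $\Phi(C)\le\Phi\cap Z(H)$, and $|C:\Phi(C)|\ge|H:\Phi|$. This says that $d(C)\ge d(H)$, a contradiction.
\end{proof}

\subsection{A result on determinants}
We also need a special case of a lemma of Wiebe~\cite{Wie69} on regular sequences, which has a direct proof.

\begin{lemma}\label{lemma:det}
Let $M$ be an $m\times m$ matrix over $k[t_1,\dots,t_m]$ such that
\begin{equation}\label{eq:wiebe}
M\,(t_1,\dots,t_m)^{\mathsf T}=(t_1^p,\dots,t_m^p)^{\mathsf T}.
\end{equation}
Then $\det M\ne0$.
\end{lemma}

\begin{proof}
Let $M_1$ and $M_2$ satisfy~\eqref{eq:wiebe} and differ only in the $i$th row. Then $\det M_1-\det M_2=\det L$, where $L$ is obtained from $M_1$ by replacing its $i$th row with the difference of the two $i$th rows. All entries of $L\,(t_1,\dots,t_m)^{\mathsf T}$ lie in the ideal $\mathfrak b_i=(t_j^p\mid j\ne i)$. Multiplying by the adjugate of $L$, we find $t_i\det L\in\mathfrak b_i$. Since $t_i$ is not a zero divisor modulo $\mathfrak b_i$, we get $\det L\in\mathfrak b_i$.

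Now replace the rows of $M$, one at a time, with those of the diagonal matrix with entries $t_1^{p-1},\dots,t_m^{p-1}$. We obtain
\[
\det M\equiv(t_1\cdots t_m)^{p-1}\not\equiv0\pmod{(t_1^p,\dots,t_m^p)}.\qedhere
\]
\end{proof}

\section{Commutative rings}\label{sec:comm}

In the next two subsections, $N$ is a finite commutative nilpotent $W$-algebra, generated as a $W$-algebra by elements $x_1,\dots,x_n$ such that
\[
(1+x_i)^p=1\qquad\text{for all }i.
\]
The prime $p$ is arbitrary. The ideal $N^j$ is spanned over $W$ by the monomials of degree at least $j$ in the $x_i$.

By the binomial formula, $x_i^p=-px_iu_i$ for some $u_i\in1+N$. As $u_i$ is invertible, this gives
\begin{equation}\label{eq:basic}
x_i^p\in pN,\qquad x_i^p\equiv-px_i\pmod{pN^2},\qquad pN\subseteq N^2.
\end{equation}
In particular, $pN/pN^2$ is a $k$-vector space, spanned by the classes of the $px_i$. We set
\[
m=\dim_kpN/pN^2,
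\]
and number the generators so that the classes of $px_1,\dots,px_m$ form a basis.

\subsection{Counting the $p$th powers}
We first compare the $p$th power map of $1+N$ with multiplication by $p$.

\begin{lemma}\label{lemma:powers}
Let $y\in N$. The following hold.
\begin{enumerate}
\item If $y\in N^j$ with $j\ge2$, then $(1+y)^p\equiv1+py\pmod{pN^{j+1}}$.
\item If $y\equiv\sum_is_ix_i\pmod{N^2}$ with $s_i\in W$, then
\[
(1+y)^p\equiv1+\sum_i(s_i-s_i^p)\,px_i\pmod{pN^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\ge1$, and suppose that $y=\sum_\mu y_\mu$, where each $y_\mu$ is a $W$-multiple of a monomial of degree at least $j$. The multinomial formula gives
\[
(1+y)^p\equiv1+py+\sum_\mu y_\mu^p\pmod{pN^{2j}}.
\]
By~\eqref{eq:basic}, the $p$th power of a monomial of degree $e\ge2$ lies in $p^eN^e\subseteq pN^{e+1}$. This proves (1). For (2), take $j=1$, with the $s_ix_i$ as the summands of degree one, and use $(s_ix_i)^p\equiv-s_i^p\,px_i\pmod{pN^2}$.
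\end{proof}

\begin{prop}\label{prop:count}
We have $\rk(1+N)\le\lambda\rk_WN+m$.
\end{prop}

\begin{proof}
Write $U=1+N$, and let $U^p$ be its subgroup of $p$th powers. By Lemma~\ref{lemma:powers}(1),
\[
1+pN^j\subseteq U^p\,(1+pN^{j+1})\qquad\text{for all }j\ge2.
\]
As $N$ is nilpotent, it follows that $1+pN^2\subseteq U^p$.

The additive map $s\mapsto s-s^p$ of $k$ has kernel $\F_p$, so it takes $q/p$ values. Applying Lemma~\ref{lemma:powers}(2) to the elements $s_1x_1+\dots+s_mx_m$, we see that $U^p$ contains at least $(q/p)^m$ cosets of $1+pN^2$. Hence
\[
|U^p|\ge|pN^2|\,(q/p)^m=|pN|\,p^{-m}.
\]
Since $U$ is abelian, we conclude that $p^{\rk U}=|U:U^p|\le|N:pN|\,p^m$.
\end{proof}

\subsection{The cost of the $p$th powers}
If $m=1$, then $x_1,x_1^2,\dots,x_1^{p-1}$ are linearly independent modulo $pN$; this is the counterpart of the chain of powers used in~\cite{DCS24}. For larger $m$, the chains attached to different generators may overlap. We separate them by multiplying the generators by the powers of one generic element.

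\begin{prop}\label{prop:cost}
We have $(p-1)m\le\rk_WN$.
\end{prop}

\begin{proof}
We may assume that $m\ge1$. By~\eqref{eq:basic}, the classes of $x_1^p,\dots,x_m^p$ in the $k$-vector space $N^2/pN^2$ are linearly independent. Choose a $k$-linear map $\pi\colon N^2/pN^2\to k^m$ sending them to the standard basis. Then
\[
\beta\colon N/pN\times N/pN\to k^m,\qquad\beta(a,b)=\pi(ab),
\]
is well defined and $k$-bilinear, and it satisfies $\beta(ab,c)=\beta(a,bc)$.

Let $K=k(t_1,\dots,t_m)$ be a field of rational functions, and consider the commutative $K$-algebra $V=K\otimes_kN/pN$, of dimension $\rk_WN$. Extend $\beta$ to a $K$-bilinear map $V\times V\to K^m$, and set
\[
x=t_1x_1+\dots+t_mx_m\in V.
\]
The multinomial coefficients of the mixed terms of degree $p$ vanish in $k$. Therefore
\begin{equation}\label{eq:generic}
x^p=\sum_{i=1}^mt_i^px_i^p=0\ \text{ in }V,
\qquad
\beta(x^{p-1},x)=(t_1^p,\dots,t_m^p)^{\mathsf T}.
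\end{equation}
Let $M$ be the matrix whose $j$th column is $\beta(x^{p-1},x_j)$, for $1\le j\le m$. Its entries lie in $k[t_1,\dots,t_m]$, and it satisfies~\eqref{eq:wiebe} by~\eqref{eq:generic}. Thus $M$ is invertible over $K$, by Lemma~\ref{lemma:det}.

We claim that the $(p-1)m$ elements
\[
x^ix_j\qquad(0\le i\le p-2,\ 1\le j\le m)
\]
of $V$ are linearly independent over $K$. For $c=(c_1,\dots,c_m)^{\mathsf T}\in K^m$, write $w(c)=\sum_jc_jx_j$. Suppose that
\[
\sum_{i=0}^{p-2}x^i\,w(c^{(i)})=0,
\]
where the vectors $c^{(i)}$ are not all zero, and let $e$ be the least index with $c^{(e)}\ne0$. Multiplying by $x^{p-2-e}$, we get
\[
x^{p-2}w(c^{(e)})+x^{p-1}v=0
\]
for some $v\in V$. Applying $\beta(x,\,\cdot\,)$ and using $x^p=0$, we find
\[
0=\beta\bigl(x^{p-1},w(c^{(e)})\bigr)+\beta(x^p,v)=Mc^{(e)}.
\]
This contradicts the invertibility of $M$, and the claim follows.
\end{proof}

\begin{remark}
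Proposition~\ref{prop:cost} is close in spirit to Eggert's conjecture~\cite{Egg71} on $p$th powers in nilpotent algebras over a field, and to the dimension count that Bergman~\cite{Ber12} uses for graded algebras. We do not need that conjecture. Proposition~\ref{prop:count} lets us work modulo $pN^2$, where the $p$th powers annihilate the ring, and this is what makes the last step of the proof possible.
\end{remark}

\subsection{The general commutative case}
The assumption on the generators is now easy to remove.

\begin{theorem}\label{thm:comm}
Let $p$ be any prime, and let $N$ be a finite commutative nilpotent $W$-algebra with $\rk_WN=r$. Then
\[
\rk(1+N)\le\lambda r+\left\lfloor\frac r{p-1}\right\rfloor.
\]
\end{theorem}

\begin{proof}
Let $E=\{u\in1+N\mid u^p=1\}$, and let $N_0$ be the $W$-subalgebra generated by the elements $u-1$, for $u\in E$. As $1+N$ is abelian, $\rk(1+N)=\rk E\le\rk(1+N_0)$. Propositions~\ref{prop:count} and~\ref{prop:cost} apply to $N_0$, and $\rk_WN_0\le r$.
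\end{proof}

\section{Rings of odd order}\label{sec:odd}

To find the largest possible rank of the adjoint group we need an upper bound, valid without commutativity, and rings that attain it. These are the subjects of the next two subsections.

\subsection{Bounding from above}
Baer~\cite{Bae38} showed that a group of odd order and class at most $2$ becomes abelian when its product is corrected by the square root of a commutator. The following result performs this correction on the ring spanned by the group, leaving the addition unchanged.

\begin{prop}\label{prop:sym}
Let $p$ be odd, let $N$ be a finite nilpotent $W$-algebra, and let $H$ be a subgroup of $1+N$ of class at most $2$. Then there exists a finite commutative nilpotent $W$-algebra $\Lambda$, isomorphic as a $W$-module to a submodule of $N$, such that
\[
d(H)\le\rk(1+\Lambda).
\]
\end{prop}

\begin{proof}
Let $S$ be the $W$-span of the elements $h-1$, for $h\in H$. It is a subalgebra of $N$, because
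\begin{equation}\label{eq:span}
(g-1)(h-1)=(gh-1)-(g-1)-(h-1).
\end{equation}
The unital algebra $\widehat S=W\oplus S$ is spanned by $H$. Since $H'$ is central in $H$, it is central in $\widehat S$. For $h\in H$, define $\tau_h\in\End_W(\widehat S)$ by
\[
\tau_h(a)=hah.
\]
We have $\tau_h(1)=h^2$. As $H$ has odd order, squaring is a bijection of $H$, so the map $h\mapsto\tau_h$ is injective.

Let $g,h\in H$. There is a unique $c\in H'$ such that $gh=c^2hg$. The element
\[
g*h=c^{-1}gh=c\,hg
\]
of $H$ is symmetric in $g$ and $h$, and it is congruent to $gh$ modulo $H'$. Since $c$ is central in $\widehat S$, for all $a\in\widehat S$ we have
\[
\tau_{g*h}(a)=(c^{-1}gh)\,a\,(c\,hg)=gh\,a\,hg=\tau_g(\tau_h(a)).
\]
It follows that $\tau(H)=\{\tau_h\mid h\in H\}$ is an abelian group under composition, and that $\tau_h\mapsto hH'$ is a homomorphism from $\tau(H)$ onto $H/H'$. In particular,
\begin{equation}\label{eq:gens}
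d(H)=d(H/H')\le d(\tau(H)).
\end{equation}

Let $\Lambda\subseteq\End_W(\widehat S)$ be the $W$-span of the operators $\tau_h-1$. By the identity~\eqref{eq:span} for the group $\tau(H)$, it is a commutative $W$-algebra. It is nilpotent, because its elements map $\widehat S$ into $S$ and $S^j$ into $S^{j+1}$. Clearly $\tau(H)\le1+\Lambda$, so $d(H)\le\rk(1+\Lambda)$ by~\eqref{eq:gens}.

It remains to check that the $W$-linear map $\Lambda\to S$ given by $\theta\mapsto\theta(1)$ is injective. If $\theta(1)=0$, then
\[
\theta(h^2)=\theta(\tau_h(1))=\tau_h(\theta(1))=0\qquad\text{for all }h\in H.
\]
The elements $h^2$ exhaust $H$ and hence span $\widehat S$, so $\theta=0$.
\end{proof}

\subsection{Realising maximum values}
In this subsection $p$ may be any prime. The first example is a finite quotient of the classical one mentioned in the introduction.

\begin{example}\label{ex:cyclotomic}
Let $\zeta$ be a primitive $p$th root of unity, and put $\mathcal O=W[\zeta]$ and $x=\zeta-1$. Then $\mathcal O$ is a discrete valuation ring with uniformiser $x$ and residue field $k$, and $p\mathcal O=x^{p-1}\mathcal O$. Consider
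\[
C=x\mathcal O/x^{p+1}\mathcal O.
\]
This $W$-algebra is generated by the class of $x$, which satisfies $(1+x)^p=1$, and
\[
|C|=q^p,\qquad|pC|=q,\qquad pC^2=0,\qquad\rk_WC=p-1.
\]
By Lemma~\ref{lemma:powers}(2), the $p$th powers in $1+C$ are the $q/p$ elements $1+(s-s^p)px$, for $s\in W$. They form a subgroup of index $q^{p-1}p$, so
\[
\rk(1+C)=\lambda(p-1)+1.
\]
For $\lambda=1$, this reads
\[
C\cong\Z/p^2\Z\times(\Z/p\Z)^{p-2},\qquad1+C\cong(\Z/p\Z)^p.
\]
When $p$ is odd, this already contradicts the conjecture.
\end{example}

\begin{example}\label{ex:products}
Let $r\ge0$ and $0\le a\le\lfloor r/(p-1)\rfloor$. Let $D$ be the $W$-module $k$ with zero multiplication, so that $\rk_WD=1$ and $\rk(1+D)=\lambda$. If $N$ is the direct product of $a$ copies of $C$ and $r-a(p-1)$ copies of $D$, then $N$ is commutative, and
\[
\rk_WN=r,\qquad\rk(1+N)=\lambda r+a.
\]
\end{example}

\subsection{The main result}
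Putting the pieces together, we obtain the optimal bound for odd primes.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, let $W=\Z_p(\lambda)$, and let $N$ be a finite nilpotent $W$-algebra, not necessarily commutative, with $\rk_WN=r$. Then
\[
\rk(1+N)\le\lambda r+\left\lfloor\frac r{p-1}\right\rfloor.
\]
For all $p$, $\lambda$ and $r$, equality holds for some commutative $N$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:class2}, the group $1+N$ has a subgroup $H$ of class at most $2$ with $d(H)=\rk(1+N)$. Let $\Lambda$ be the commutative algebra given by Proposition~\ref{prop:sym}. Then $\rk_W\Lambda\le r$ and $\rk(1+N)\le\rk(1+\Lambda)$, so the inequality follows from Theorem~\ref{thm:comm}. Equality is attained in Example~\ref{ex:products}.
\end{proof}

In~\cite{DCS24}, an abelian $p$-group is called \emph{$\lambda$-small} if its rank is less than $\lambda(p-1)$. This turns out to be exactly the range in which Dickenschied's prediction for odd primes is correct.

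\begin{corollary}\label{cor:small}
Let $p$ be odd. The inequality $\rk(1+N)\le\rk N$ holds for all finite nilpotent $W$-algebras $N$ with $\rk_WN=r$ if and only if $r<p-1$, that is, if and only if these algebras are $\lambda$-small.
\end{corollary}

\begin{proof}
As $\rk N=\lambda r$, this is immediate from Theorem~\ref{thm:main}.
\end{proof}

\section{The prime $2$ and the general case}\label{sec:two}

Both Lemma~\ref{lemma:class2} and Proposition~\ref{prop:sym} use that $p$ is odd. For $p=2$, the bound~\eqref{eq:intro} is $2r$, and it can be reached directly by looking at the fibres of the squaring map.

\begin{prop}\label{prop:two}
Let $N$ be a finite nilpotent ring of order a power of $2$, with $\rk N=r$. Then $\rk(1+2N)\le r$ and $\rk(1+N)\le2r$.
\end{prop}

\begin{proof}
Let $a=2y$ and $b=2z$, with $y,z\in N$, and suppose that $(1+a)^2=(1+b)^2$. Putting $t=2(a-b)$, we have
\[
0=2(a-b)+a(a-b)+(a-b)b=t+yt+tz.
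\]
So $t\in N^j$ implies $t\in N^{j+1}$, and therefore $t=0$. Thus $a-b$ is one of the $2^r$ elements of $N$ annihilated by $2$.

We have shown that every fibre of the squaring map of $1+2N$ has at most $2^r$ elements. If $H\le1+2N$, then the elements of $H$ have at least $|H|/2^r$ distinct squares, and these lie in $\Phi(H)$. Hence $d(H)\le r$, which is the first assertion. The second follows from~\eqref{eq:ext}, since $1+N/2N$ has order $2^r$.
\end{proof}

Theorem~\ref{thm:main} and Example~\ref{ex:products} for $\lambda=1$, together with Proposition~\ref{prop:two}, give the answer for all finite nilpotent rings.

\begin{theorem}\label{thm:all}
Let $p$ be a prime and $r\ge0$. The maximum of $\rk(1+N)$, over the finite nilpotent rings $N$ of order a power of $p$ and additive rank $r$, is
\[
r+\left\lfloor\frac r{p-1}\right\rfloor.
\]
In particular, Dickenschied's conjecture holds for $p=2$ and fails for every odd $p$.
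\end{theorem}

We can now return to the classes of rings considered in~\cite{Dic97}.

\begin{theorem}\label{thm:nil}
Let $N$ be a nil ring, or a radical ring with periodic additive group, of finite additive rank $r$. Let $p$ be a prime such that $N$ has no elements of additive order $\ell$ for any prime $\ell<p$. Then
\[
\rk(1+N)\le r+\left\lfloor\frac r{p-1}\right\rfloor.
\]
In particular, $\rk(1+N)\le2r$ in all cases, and $\rk(1+N)\le\lfloor3r/2\rfloor$ if $N$ has no elements of additive order $2$. All these bounds are attained, for every $r$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:periodic}, the ring $N$ is nil. Let $H$ be a finitely generated subgroup of $1+N$, and take $r_0$, $\ell$ and $P$ as in Proposition~\ref{prop:finite}. If $P=0$, then $d(H)\le r$. Otherwise $\ell\ge p$, and Theorem~\ref{thm:all} gives
\[
d(H)\le r_0+\rk P+\left\lfloor\frac{\rk P}{\ell-1}\right\rfloor\le r+\left\lfloor\frac r{p-1}\right\rfloor.
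\]
The bounds are attained by finite rings, again by Theorem~\ref{thm:all}.
\end{proof}

The same bound governs groups of units. It improves the constants of~\cite{GD14} for finite rings with identity. In the setting of Fuchs' problem, it gives a lower bound for the number of additive generators of a ring of order a power of $p$ realising a given group, abelian or not.

\begin{corollary}\label{cor:units}
Let $A$ be a ring with identity, of order a power of $p$ and additive rank $r$. Then every $p$-subgroup of $A^*$ can be generated by $r+\lfloor r/(p-1)\rfloor$ elements. This is best possible for all $p$ and $r\ge1$.
\end{corollary}

\begin{proof}
Let $H$ be a $p$-subgroup of $A^*$, and let $p^e$ be the characteristic of $A$. The additive span $N$ of the elements $h-1$, for $h\in H$, is a homomorphic image of the augmentation ideal of $(\Z/p^e\Z)[H]$, so it is a nilpotent ring. As $H\le1+N$ and $\rk N\le r$, Theorem~\ref{thm:all} gives the bound.

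Now write $r=a(p-1)+b$ with $0\le b<p-1$, and take $\mathcal O$ and $x$ as in Example~\ref{ex:cyclotomic}, with $\lambda=1$. The ring
\[
(\mathcal O/x^{p+1}\mathcal O)^a\times(\Z/p^2\Z)^b
\]
has additive rank $r$, and the Sylow $p$-subgroup of its group of units has rank $ap+b=r+a$.
\end{proof}

\begin{remark}
Two extensions are not covered by our methods. For $p=2$ and $\lambda>1$, we have proved the finer bound $(\lambda+1)\rk_WN$ only for commutative algebras. Also, we do not know whether~\eqref{eq:intro} holds for the multiplicative group of every brace of order a power of $p$, since Proposition~\ref{prop:sym} uses distributivity on both sides.
\end{remark}

\end{document}
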